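\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\dst}{\mathrm{dst}}

\title{The maximum degree conjecture\\ for directed star arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A galaxy in a digraph is a vertex-disjoint union of out-stars, and the directed star arboricity is the minimum number of galaxies partitioning the arc set. Amini, Havet, Huc, and Thomass\'e (2010) conjectured that a digraph of maximum degree $\Delta\ge 3$ has directed star arboricity at most $\Delta$. In this paper, we prove this conjecture. We first present a multi-phase contraction algorithm, which shows that a nontrivial strongly connected digraph with at most one vertex of degree two has a strongly connected subdigraph of even order, and hence a spanning galaxy. We then prove that, for $\Delta\ge 3$, a single galaxy covers all vertices of degree $\Delta$. This leads to a partition into $\Delta$ galaxies, which can be found in polynomial time. Finally, we extend the theorem to galaxies with vertex capacities, which form a subclass of $b$-branchings.
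\end{abstract}

\section{Introduction}
\label{SECintro}

Partitioning a digraph into branchings is well understood: the minimum number of branchings is determined by the indegrees and by a sparsity condition \cite{Fra79}. Much less is known when the branchings are required to have height one. The objective of this paper is to determine the optimal bound for this problem in terms of the maximum degree.

Let $D=(V,A)$ be a digraph. Throughout the paper, digraphs are finite and have no loops or parallel arcs, while two opposite arcs $(u,v)$ and $(v,u)$ are allowed. The \emph{degree} of a vertex is the sum of its indegree and outdegree. We denote the maximum degree, indegree, and outdegree by $\Delta(D)$, $\Delta^-(D)$, and $\Delta^+(D)$, respectively. An arc set $F\subseteq A$ is a \emph{galaxy} if no two arcs of $F$ have the same head, and no vertex is both a head and a tail of arcs of $F$. The \emph{directed star arboricity} $\dst(D)$ is the minimum number of galaxies partitioning $A$.

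Amini, Havet, Huc, and Thomass\'e \cite{AHHT10} conjectured that
\begin{align}
\label{EQconj}
\dst(D)\le \Delta(D) \quad \mbox{for every digraph $D$ with $\Delta(D)\ge 3$}.
\end{align}
This bound cannot be improved, because the arcs entering a vertex belong to distinct galaxies. The assumption $\Delta(D)\ge3$ is necessary, because a directed odd cycle requires three galaxies. In \cite{AHHT10}, the conjecture is proved for $\Delta(D)=3$, and for digraphs whose indegrees and outdegrees are at most two. Gon\c{c}alves, Havet, Pinlou, and Thomass\'e \cite{GHPT12} proved it for acyclic digraphs, and proved $\dst(D)\le\Delta(D)+1$ in general. To the best of our knowledge, the latter has remained the best bound in terms of $\Delta(D)$ that is valid for all digraphs.

In this paper, we prove \eqref{EQconj}. Our theorem is in a stronger, local form: the galaxies can be numbered so that each arc belongs to a galaxy whose number is at most three or at most the larger degree of its ends. Moreover, the partition can be found in polynomial time.

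Our approach resembles the treatment of $b$-branchings by Kakimura, Kamiyama, and Takazawa \cite{KKT18}. Their key observation is that an arc set satisfying the indegree constraints can violate the sparsity constraints only through disjoint, saturated strong components. Such a component can be contracted, and expanded later with its deficiency at any prescribed vertex. They also point out that this resembles the role of factor-critical components in matching theory.

For galaxies, the two kinds of components appear together. If we try to cover the vertices of maximum degree by a galaxy, then the possible obstructions are disjoint components which are saturated, factor-critical, and strongly connected. After contracting them, it remains to solve a bipartite matching problem. This problem has a solution provided that each obstruction is joined to the rest of the digraph by at least $\Delta(D)$ arcs.

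The main new ingredient is a structural theorem which guarantees this condition: if all strongly connected subdigraphs of a nontrivial strongly connected digraph have odd order, then the digraph has two vertices of degree two. We prove it by a multi-phase algorithm which removes two vertices in each phase and restores them at the end. The theorem is in contrast to a construction of Thomassen \cite{Tho85}, who showed that digraphs in which all directed \emph{cycles} are odd can have arbitrarily large minimum outdegree.

\medskip

We close this section with related work. Star arboricity was studied by Algor and Alon \cite{AA89}. Guiduli \cite{Gui97} related its directed version to incidence coloring, and showed that $k+\mathrm{O}(\log k)$ galaxies suffice if all indegrees and outdegrees are at most $k$. The motivation in \cite{AHHT10} is wavelength assignment for multicasts in optical networks. Other restrictions on the parts of a decomposition include bounded diameter of forests \cite{MP19} and bounded outdegree of a branching \cite{GY23}.

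The strategy of proving \eqref{EQconj} by removing one galaxy covering the vertices of maximum degree is proposed in \cite{AHHT10} and pursued in \cite{GHPT12}. We claim no novelty for this reduction, or for the use of matching theory in it. The relation between spanning galaxies and strongly connected subdigraphs of even order is due to \cite{GHPT12}. We include proofs of the results of \cite{AHHT10,GHPT12} that we use, so that the whole argument is constructive.

\medskip

The rest of the paper is organized as follows. Section \ref{SECpre} collects notation and classical theorems. In Section \ref{SECalgo}, we present the contraction algorithm and derive sufficient conditions for the existence of a spanning galaxy. In Section \ref{SECpartition}, we prove \eqref{EQconj}. Section \ref{SECb} deals with vertex capacities, and Section \ref{SECconcl} contains concluding remarks.

\section{Preliminaries}
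\label{SECpre}

In this section, we fix notation and state the three classical theorems that we use without proof.

For a positive integer $k$, let $[k]=\{1,\ldots,k\}$. In a digraph $D=(V,A)$, the indegree, outdegree, and degree of $v\in V$ are denoted by $d^-_D(v)$, $d^+_D(v)$, and $d_D(v)$, respectively. The same notation is used with an arc set in place of $D$. For $X\subseteq V$, let $A[X]$ be the set of arcs with both ends in $X$, let $D[X]=(X,A[X])$, and let $d_D(X)$ be the number of arcs with exactly one end in $X$.

A strongly connected digraph is simply called \emph{strong}. A nonempty set $X\subseteq V$ is a \emph{strong set} if $D[X]$ is strong, and it is \emph{even} if $|X|$ is even. Every singleton is a strong set. An \emph{ear} of a strong set $X$ is a directed path $x_1,\ldots,x_m$ ($m\ge1$) outside $X$ such that there are an arc from $X$ to $x_1$ and an arc from $x_m$ to $X$. Adding the vertices of an ear to $X$ gives a strong set. If $D$ is strong and $X\ne V$, then $X$ has an ear.

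An arc set \emph{covers} a vertex if it contains an arc incident to the vertex. A galaxy is \emph{spanning} if it covers all vertices. A \emph{matching} is a set of pairwise vertex-disjoint arcs, and thus it is a galaxy. A digraph is \emph{factor-critical} if the deletion of any one vertex leaves a digraph with a perfect matching. Such a digraph is connected and has odd order. Here and below, the words ``connected'' and ``component'' refer to the underlying undirected graph.

We use the following part of the Gallai--Edmonds structure theorem.

\begin{theorem}[Gallai and Edmonds, see \cite{LP86}]
\label{THMge}
For a digraph $D=(V,A)$, one can find in polynomial time a set $S\subseteq V$ with the following properties.
\begin{enumerate}
\item Each component of $D-S$ is factor-critical or has a perfect matching.
\item There is a matching which joins the vertices of $S$ to pairwise distinct factor-critical components of $D-S$.
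\end{enumerate}
\end{theorem}

\begin{theorem}[Mendelsohn and Dulmage \cite{MD58}]
\label{THMmd}
Let $X$ and $Y$ be subsets of the two respective sides of a bipartite graph. If some matching covers $X$ and some matching covers $Y$, then some matching covers $X\cup Y$.
\end{theorem}

\begin{theorem}[Brooks \cite{Bro41}]
\label{THMbrooks}
A connected simple graph of maximum degree at most three has a proper vertex coloring with three colors, unless it is $K_4$.
\end{theorem}

The matching in Theorem \ref{THMmd} and the coloring in Theorem \ref{THMbrooks} can also be found in polynomial time (see \cite{LP86,Lov75}).

\section{Multi-phase contraction algorithm}
\label{SECalgo}

In this section, we present an algorithm for finding an even strong set, and then apply it to spanning galaxies. Note that, in a strong digraph with at least two vertices, every vertex has degree at least two, and a vertex of degree two has indegree and outdegree one.

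\subsection{Key lemmas}

We call an arc $(x,y)$ of a digraph $H$ \emph{reducible} if
\[
d^+_H(x)=d^-_H(y)=1
\]
and $(y,x)$ is not an arc of $H$. We first show that a reducible arc exists away from any prescribed vertex, unless there is an even strong set.

\begin{lemma}
\label{LEMarc}
Let $H=(V,A)$ be a strong digraph with $|V|\ge2$, and let $r\in V$. Then $H$ has an even strong set or a reducible arc not incident to $r$. One of them can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $R$ be a largest strong set with $r\in R\ne V$. It is found by computing the strong component of $H-v$ containing $r$ for each $v\ne r$. By the maximality of $R$,
\begin{align}
\label{EQear}
\mbox{every ear of $R$ contains all vertices of $V\setminus R$}.
\end{align}
Let $x_1,\ldots,x_m$ be an ear of $R$. If $m=1$, then one of the strong sets $R$ and $V$ is even. We thus assume $m\ge2$. It follows from \eqref{EQear} that
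\begin{align}
\label{EQin}
&\mbox{there is no arc from $R$ to $x_i$ with $i>1$},\\
\label{EQout}
&\mbox{there is no arc from $x_i$ to $R$ with $i<m$},\\
\label{EQforward}
&\mbox{there is no arc $(x_i,x_j)$ with $j>i+1$}.
\end{align}
Call an arc $(x_j,x_i)$ with $j>i$ \emph{backward}. If there is no backward arc, then $(x_1,x_2)$ is reducible by \eqref{EQin}--\eqref{EQforward}.

Suppose that there is a backward arc. Choose a backward arc $(x_j,x_i)$ with $j$ minimum and, subject to this, with $i$ maximum. If $j=i+1$, then $\{x_i,x_j\}$ is an even strong set. We thus assume $j>i+1$. By the minimality of $j$, neither $x_i$ nor $x_{i+1}$ is the tail of a backward arc. Hence $(x_{i+1},x_i)\notin A$, and $d^+_H(x_i)=1$ by \eqref{EQout} and \eqref{EQforward}. If $d^-_H(x_{i+1})=1$, then $(x_i,x_{i+1})$ is reducible.

Otherwise, \eqref{EQin} and \eqref{EQforward} imply that there is a backward arc $(x_q,x_{i+1})$. We have $q\ge j$ by the minimality of $j$, and $q\neq j$ by the maximality of $i$. The sets $\{x_i,\ldots,x_j\}$ and $\{x_{i+1},\ldots,x_q\}$ are the vertex sets of two intersecting directed cycles. Therefore, both
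\[
\{x_{i+1},\ldots,x_q\} \quad\mbox{and}\quad \{x_i,x_{i+1},\ldots,x_q\}
\]
are strong sets, and one of them is even.
\end{proof}

Let $(x,y)$ be a reducible arc of $H$. Let $I$ be the set of in-neighbors of $x$, and let $O$ be the set of out-neighbors of $y$. Both sets are disjoint from $\{x,y\}$. The \emph{reduction} of $H$ at $(x,y)$ is the digraph obtained by deleting $x$ and $y$, and adding every arc $(u,v)$ with $u\in I$, $v\in O$, and $u\ne v$ that is not yet present. In other words, we contract $(x,y)$ and then bypass the contracted vertex.

The next lemma shows that even strong sets can be lifted from the reduction, and that a new vertex of degree two reveals an even strong set.

\begin{lemma}
\label{LEMreduce}
Let $(x,y)$ be a reducible arc of a strong digraph $H$ with $d_H(x)\ge 3$ and $d_H(y)\ge3$, and let $H'=(V',A')$ be the reduction of $H$ at $(x,y)$. Then the following hold.
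\begin{enumerate}
\item[\rm (a)] $H'$ is strong and $|V'|\ge2$.
\item[\rm (b)] If $U$ is a strong set of $H'$, then $U$ or $U\cup\{x,y\}$ is a strong set of $H$.
\item[\rm (c)] If $z\in V'$ satisfies $d_H(z)\ge3$ and $d_{H'}(z)=2$, then $V'\setminus\{z\}$ is a strong set of $H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assumption on the degrees of $x$ and $y$ means that
\begin{align}
\label{EQtwo}
|I|\ge2 \quad\mbox{and}\quad |O|\ge2.
\end{align}

(a) We have $|V'|\ge2$ by \eqref{EQtwo}. If a directed path of $H$ between two vertices of $V'$ meets $\{x,y\}$, then it contains a subpath $u,x,y,v$ with $u\in I$, $v\in O$, and $u\ne v$. This subpath can be replaced by $(u,v)\in A'$. Thus $H'$ is strong.

(b) If $H'[U]$ contains no added arc, then $H[U]=H'[U]$ is strong. Otherwise, $U$ intersects both $I$ and $O$. Replacing each added arc $(u,v)$ by the path $u,x,y,v$, we see that $U\cup\{x,y\}$ is a strong set of $H$.

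(c) Since the degree of $z$ has changed, we have $z\in I\cup O$. Suppose that $z\in I$. Then every vertex of $O\setminus\{z\}$ is an out-neighbor of $z$ in $H'$. By $d^+_{H'}(z)=1$ and \eqref{EQtwo}, we obtain $z\in O$ and $|O|=2$. Symmetrically, $z\in O$ implies $z\in I$ and $|I|=2$. In either case, therefore,
\[
I=\{z,u\} \quad\mbox{and}\quad O=\{z,v\}
\]
for some $u,v\in V'\setminus\{z\}$. In $H'$, the vertex $u$ is the unique in-neighbor of $z$, and $v$ is its unique out-neighbor. If $u=v$, then $z$ is not an internal vertex of any directed path. If $u\neq v$, then $(u,v)\in A'$, and a directed path through $z$ can be shortcut. Hence $H'-z$ is strong.
\end{proof}

\subsection{Algorithm description}

Lemmas \ref{LEMarc} and \ref{LEMreduce} lead to the following algorithm for finding an even strong set. We denote the vertex set of $H^{(i)}$ by $V^{(i)}$.

\begin{description}
\item[\textsc{Algorithm ES}.]
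\item[Input.] A strong digraph $H$ with at least two vertices, and a vertex $r$ such that all other vertices have degree at least three.
\item[Output.] An even strong set $U$ of $H$.
\item[Step 1.] Set $i:=0$ and $H^{(0)}:=H$.
\item[Step 2.] Apply Lemma \ref{LEMarc} to $H^{(i)}$ and $r$. If an even strong set is found, then let $U$ be this set and go to Step 4. Otherwise, let $(x^{(i)},y^{(i)})$ be the reducible arc found.
\item[Step 3.] Let $H^{(i+1)}$ be the reduction of $H^{(i)}$ at $(x^{(i)},y^{(i)})$, and set $i:=i+1$. If some vertex $z\ne r$ has degree two in $H^{(i)}$, then let $U$ be the even one of $V^{(i)}$ and $V^{(i)}\setminus\{z\}$, and go to Step 4. Otherwise, go to Step 2.
\item[Step 4.] If $i=0$, then return $U$.
\item[Step 5.] Set $i:=i-1$. If $U$ is not a strong set of $H^{(i)}$, then add $x^{(i)}$ and $y^{(i)}$ to $U$. Go to Step 4.
\end{description}

\begin{theorem}
\label{THMeven}
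Let $H$ be a strong digraph with at least two vertices, at most one of which has degree two. Then $H$ has an even strong set, and one can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $r$ be a vertex of minimum degree, and apply \textsc{Algorithm ES}. Whenever Step 2 is entered, $H^{(i)}$ and $r$ satisfy the requirements on the input. This follows from Lemma \ref{LEMreduce}(a) and the test in Step 3. In particular, since $x^{(i)}$ and $y^{(i)}$ are distinct from $r$, they have degree at least three, and Lemma \ref{LEMreduce} applies to each reduction.

When Step 4 is first entered, $U$ is an even strong set of $H^{(i)}$, either by Lemma \ref{LEMarc} or by Lemma \ref{LEMreduce}(a) and (c). Step 5 maintains this property by Lemma \ref{LEMreduce}(b). Each reduction removes two vertices, and hence the algorithm terminates in polynomial time.
\end{proof}

\subsection{Existence of a spanning galaxy}

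We next convert an even strong set into a spanning galaxy. The following lemma is one direction of a characterization in \cite{GHPT12}.

\begin{lemma}[Gon\c{c}alves, Havet, Pinlou, and Thomass\'e \cite{GHPT12}]
\label{LEMgalaxy}
Given a strong digraph $H=(V,A)$ and an even strong set $U$, one can find a spanning galaxy of $H$ in polynomial time.
\end{lemma}

\begin{proof}
We first find a strong set $K$ such that $H[K]$ has a perfect matching. Beginning with a singleton, we maintain a strong set $X\subseteq U$ such that $H[X]$ is factor-critical. Since $|X|$ is odd, we have $X\ne U$, and $X$ has an ear $x_1,\ldots,x_m$ in $H[U]$. Let $(u,x_1)$ and $(x_m,v)$ be arcs with $u,v\in X$, and let $X'=X\cup\{x_1,\ldots,x_m\}$.

If $m$ is odd, then both $H[X\setminus\{u\}]$ and the path $u,x_1,\ldots,x_m$ have perfect matchings, and we set $K=X'$. If $m$ is even, then $H[X']$ is factor-critical. Indeed, after deleting a vertex of $X$, we match the ear within itself. After deleting $x_i$, we use $(u,x_1)$ if $i$ is even and $(x_m,v)$ if $i$ is odd, and match the remaining vertices within $X$ and along the ear. In this case we continue with $X'$ in place of $X$. The set $K$ is eventually found, since $X$ grows.

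For a branching $B$, define its \emph{centers} from the leaves upward: a vertex is a center if and only if it has a child which is not a center. Let $\Gamma(B)$ be the set of arcs of $B$ whose heads are not centers. The tails of these arcs are centers. Thus $\Gamma(B)$ is a galaxy, and it covers all vertices except the roots which are not centers.

Since $H$ is strong, it has a branching $B$ on $V$ whose root set is $K$. If no vertex of $K$ is a center, then $\Gamma(B)$ and a perfect matching of $H[K]$ together form a spanning galaxy. Otherwise, let $s\in K$ be a center, and let $B'$ be the union of $B$ and a spanning arborescence of $H[K]$ rooted at $s$. Each vertex outside $K$ has the same descendants in $B'$ as in $B$, and hence the centers outside $K$ do not change. It follows that $s$ is a center of $B'$. Since $s$ is the only root of $B'$, the galaxy $\Gamma(B')$ is spanning.
\end{proof}

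The next lemma shows that a factor-critical digraph without a spanning galaxy is strong.

\begin{lemma}
\label{LEMcritical}
If a factor-critical digraph $H$ is not strong, then it has a spanning galaxy, and one can be found in polynomial time.
\end{lemma}

\begin{proof}
Since $H$ is connected but not strong, some arc $a=(u,v)$ lies on no directed cycle. Let $M_u$ and $M_v$ be perfect matchings of $H-u$ and $H-v$, respectively. Their symmetric difference contains an undirected path of even length between $u$ and $v$. This path and $a$ form an odd cycle $C$ of the underlying graph, and $M_u$ contains a perfect matching of $H-V(C)$.

The cycle $C$ is not directed, because it contains $a$. Hence some vertex is the tail of two arcs of $C$. These two arcs form a star on three consecutive vertices of $C$, and the other vertices of $C$ can be matched along $C$. Together with the perfect matching of $H-V(C)$, we obtain a spanning galaxy.
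\end{proof}

Combining Theorem \ref{THMeven} with Lemmas \ref{LEMgalaxy} and \ref{LEMcritical}, we obtain the following theorem.

\begin{theorem}
\label{THMspanning}
Let $H$ be a digraph with at least two vertices, at most one of which has degree at most two. If $H$ is strong or factor-critical, then $H$ has a spanning galaxy, and one can be found in polynomial time.
\end{theorem}

\section{Partition into galaxies}
\label{SECpartition}

In this section, we prove \eqref{EQconj}. We first show that the removal of one galaxy decreases the maximum degree. We then treat the case of maximum degree three, and finally combine the two results.

\subsection{Covering the vertices of maximum degree}

\begin{theorem}
\label{THMcover}
Let $k\ge3$ be an integer, and let $D=(V,A)$ be a digraph with $\Delta(D)\le k$. Then $D$ has a galaxy covering all vertices of degree $k$, and one can be found in polynomial time.
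\end{theorem}

\begin{proof}
Let $S$ be the set given by Theorem \ref{THMge}, and let $\mathcal{X}$ be the family of the vertex sets of the factor-critical components of $D-S$. Define
\[
\mathcal{X}^*=\{X\in\mathcal{X}\colon d_D(X)\ge k\}.
\]

\begin{claim}
\label{CLlight}
If $X\in\mathcal{X}\setminus\mathcal{X}^*$, then $D[X]$ has a galaxy covering every $v\in X$ with $d_D(v)=k$.
\end{claim}

\begin{proof}
If some $v\in X$ has $d_D(v)<k$, then a perfect matching of $D[X\setminus\{v\}]$ suffices. Suppose that all vertices of $X$ have degree $k$ in $D$. Then
\begin{align}
\label{EQcut}
d_D(X)=\sum_{v\in X}\bigl(k-d_{D[X]}(v)\bigr)=k|X|-2|A[X]|.
\end{align}
Since $d_D(X)<k$, we have $|X|>1$. Since $|X|$ is odd, \eqref{EQcut} shows that $d_D(X)$ has the same parity as $k$, and hence $d_D(X)\le k-2$. Each vertex of degree at most two in $D[X]$ contributes at least $k-2\geq 1$ to the sum in \eqref{EQcut}, and all terms are nonnegative. Thus there is at most one such vertex. By Theorem \ref{THMspanning}, $D[X]$ has a spanning galaxy.
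\end{proof}

Now contract each $X\in\mathcal{X}$ to a vertex, and consider the bipartite multigraph formed by the arcs between $S$ and $\mathcal{X}$, with their directions ignored. Each member of $\mathcal{X}^*$ has degree at least $k$ in this graph, and each vertex of $S$ has degree at most $k$. By Hall's theorem, some matching covers $\mathcal{X}^*$. By Theorem \ref{THMge}, some matching covers $S$. Hence, by Theorem \ref{THMmd}, there is a matching $M$ covering $S\cup\mathcal{X}^*$.

Regard $M$ as a subset of $A$, and expand the components of $D-S$ as follows.
\begin{itemize}
\item If $X\in\mathcal{X}$ contains an end $v$ of an arc of $M$, then add a perfect matching of $D[X\setminus\{v\}]$.
\item If $X\in\mathcal{X}$ contains no such vertex, then $X\notin\mathcal{X}^*$, and we add the galaxy in Claim \ref{CLlight}.
\item For each other component of $D-S$, add a perfect matching.
\end{itemize}
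The resulting set is a vertex-disjoint union of galaxies, and it covers all vertices of degree $k$. Each step takes polynomial time.
\end{proof}

\subsection{Digraphs of maximum degree three}

We call a coloring of the arcs a \emph{galaxy coloring} if each color class is a galaxy. The following theorem is due to \cite{AHHT10}. We give a constructive proof, based on Brooks' theorem as in that paper.

\begin{theorem}[Amini, Havet, Huc, and Thomass\'e \cite{AHHT10}]
\label{THMthree}
A digraph $D=(V,A)$ with $\Delta(D)\le3$ has a galaxy coloring with three colors.
\end{theorem}

\begin{proof}
Splitting a vertex of indegree zero into vertices of degree one does not affect galaxy colorings. We thus assume that each vertex of indegree zero has degree at most one. Define
\[
P=\{v\in V\colon d^-_D(v)\le1\},\qquad Q=V\setminus P.
\]
The outdegrees are at most two in $P$, and at most one in $Q$. Call an arc from $P$ to $Q$ a \emph{feeder}.

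We will choose a map $c\colon P\to[3]$, and give the color $c(v)$ to the arc entering $v\in P$, if it exists. It suffices to choose $c$ and color the arcs with heads in $Q$ so that
\begin{align}
\label{EQc1}
&\mbox{$c(u)\ne c(v)$ for each $(u,v)\in A[P]$},\\
\label{EQc2}
&\mbox{a feeder with tail $u$ does not have the color $c(u)$},\\
\label{EQc3}
&\mbox{the arcs incident to each vertex of $Q$ have distinct colors}.
\end{align}

A \emph{unit} is a vertex of $Q$, or a directed odd cycle of $D[Q]$, such that all arcs entering it are feeders. Distinct units are disjoint. A unit is \emph{small} if it is a vertex of indegree two, and \emph{large} otherwise. A large unit has at least three feeders. We say that a unit is \emph{good} if $c$ is not constant on the tails of its feeders.

\begin{claim}
\label{CLextend}
If all large units are good, then the arcs with heads in $Q$, except for the feeders of small units, can be colored without violating \eqref{EQc2} and \eqref{EQc3}.
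\end{claim}

\begin{proof}
Each component of $D[Q]$ is an in-tree, or a directed cycle with in-trees attached. We first color the arcs at the cycles and at the vertices of indegree three.

Let $v$ have indegree three, and hence outdegree zero. If some arc entering $v$ is not a feeder, then color the three arcs greedily, with the feeders first. Otherwise $v$ is a good unit. The lists allowed by \eqref{EQc2} are then three two-element subsets of $[3]$ which are not all equal, and thus they have distinct representatives.

Let $v_1,\ldots,v_n$ be a directed cycle of $D[Q]$, with indices taken modulo $n$. Let $e_i=(v_i,v_{i+1})$, and let $a_i$ be the arc entering $v_i$ from outside the cycle. If $a_i$ is a feeder with tail $u$, then set $f_i=c(u)$. Choose the other values $f_i\in[3]$, if any, so that $f$ is not constant. Since large units are good, $f$ can be constant only if $n$ is even.

We color $e_1,\ldots,e_n$ properly so that $f_i$ appears on $e_{i-1}$ or $e_i$ for each $i$. If $f$ is constant, then alternate its value with another color. Otherwise, for each maximal interval $v_s,\ldots,v_t$ on which $f$ is constant, give the color $f_s$ to every second arc of $e_s,\ldots,e_t$, beginning with $e_s$. No two consecutive arcs receive the same color, and the remaining arcs of the cycle can be colored greedily. Give each $a_i$ the color missing from $e_{i-1}$ and $e_i$, which differs from $f_i$.

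The other vertices of $Q$ have indegree two. We process those which are not units against the direction of the arcs. When $v$ is reached, its leaving arc, if any, has been colored, and at most one of its entering arcs is a feeder. Color the two entering arcs greedily, with the feeder first. Each of them has at most two forbidden colors. Throughout this procedure, an arc outside the cycles with tail $u\in Q$ is the first arc to be colored at $u$, and so it causes no conflict at $u$.
\end{proof}

It remains to choose $c$ and to deal with the small units. Each unit has two feeders with distinct tails. For a vertex this holds since there are no parallel arcs, and for a cycle since the outdegrees in $P$ are at most two. Choose two such feeders for each unit, and join their tails by an edge, called a \emph{link}. Let $G$ be the undirected multigraph on $P$ consisting of the links and the arcs of $A[P]$. Each arc incident to $u\in P$ gives rise to at most one edge of $G$ at $u$, and hence $G$ has maximum degree at most three. By Theorem \ref{THMbrooks}, we can define $c$ as a proper coloring on all components of $G$ other than copies of $K_4$.

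Let $W$ be the vertex set of a component $K_4$. Each vertex of $W$ has degree three in $D$, and
\begin{align}
\label{EQused}
\mbox{every arc incident to $W$ gives rise to an edge of $G$}.
\end{align}
Thus each vertex of $W$ has exactly one entering arc, whose tail is in $W$. It follows that four of the six edges on $W$ come from $A[W]$, and two are links. Choose a link $uu'$ on $W$, belonging to a large unit if possible, and define $c$ on $W$ as a proper $3$-coloring of $K_4-uu'$. Then $c(u)=c(u')$, and the unit of the other link is good.

If the unit of $uu'$ is large, then it has a third feeder, with tail $u''$, say. This feeder gives rise to no edge of $G$, and so $u''$ lies in no component $K_4$ by \eqref{EQused}. Permute the colors on $W$ so that $c(u)\ne c(u'')$, which makes the unit good. Otherwise both links on $W$ belong to small units, and we call the unit of $uu'$ \emph{exceptional}.

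Now \eqref{EQc1} holds and all units are good except for the exceptional ones. Apply Claim \ref{CLextend}. For each small unit $v$, let $\gamma(v)$ be the color of its leaving arc, or an arbitrary color if there is no such arc. If $v$ is exceptional, with link $uu'$ on $W$, then permute the colors on $W$ so that $c(u)=c(u')=\gamma(v)$. By \eqref{EQused}, this affects only the arcs of $A[W]$ and the restrictions on uncolored feeders.

Finally, for each small unit $v$, assign the two colors of $[3]\setminus\{\gamma(v)\}$ to its feeders. If $v$ is exceptional, then both assignments satisfy \eqref{EQc2}. If $v$ is good, then its feeders have different forbidden colors, and at least one assignment satisfies \eqref{EQc2}.
\end{proof}

All steps of this proof can be carried out in polynomial time.

\subsection{Proof of the conjecture}

We are now ready to prove the main theorem.

\begin{theorem}
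\label{THMmain}
Every digraph $D=(V,A)$ has a galaxy coloring $\varphi$ by positive integers such that
\begin{align}
\label{EQlocal}
\varphi(u,v)\le\max\{3,\,d_D(u),\,d_D(v)\}\quad ((u,v)\in A).
\end{align}
Such a coloring can be found in polynomial time. In particular, $\dst(D)\le\Delta(D)$ if $\Delta(D)\ge3$.
\end{theorem}

\begin{proof}
We use induction on $k=\Delta(D)$. The case $k\le3$ is Theorem \ref{THMthree}.

Let $k\ge4$. By Theorem \ref{THMcover}, there is a galaxy $F$ covering all vertices of degree $k$. Remove from $F$ every arc which is not incident to such a vertex. Then $F$ still covers these vertices, and hence $D'=(V,A\setminus F)$ has maximum degree at most $k-1$. By induction, $D'$ has a galaxy coloring satisfying \eqref{EQlocal} with the degrees in $D'$. This coloring uses only colors in $[k-1]$. Giving the color $k$ to the arcs of $F$, we obtain a galaxy coloring of $D$ satisfying \eqref{EQlocal}.

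The procedure applies Theorem \ref{THMcover} at most $\Delta(D)$ times and Theorem \ref{THMthree} once, and thus it runs in polynomial time.
\end{proof}

Including the small degrees, we obtain a statement in the form of Brooks' theorem.

\begin{corollary}
A connected digraph $D$ satisfies $\dst(D)\le\Delta(D)$ if and only if it is not a directed odd cycle.
\end{corollary}

\begin{proof}
By Theorem \ref{THMmain}, we may assume that $\Delta(D)\le2$. If the underlying multigraph is a path or an even cycle, then it is a union of $\Delta(D)$ matchings. If it is an odd cycle which is not directed, then two of its arcs have a common tail. Give them the same color, and continue around the cycle with two alternating colors. In a directed odd cycle, every galaxy is a matching, and hence three galaxies are necessary.
\end{proof}

\section{Galaxies with vertex capacities}
\label{SECb}

In this section, we extend Theorem \ref{THMmain} in the way that $b$-branchings extend branchings. Let $D=(V,A)$ be a digraph, and let $b\in\ZZ_{++}^V$ be a positive integer vector. We call $F\subseteq A$ a \emph{$b$-galaxy} if
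\begin{align}
\label{EQb}
d^-_F(v)+\min\{1,d^+_F(v)\}\le b(v)\quad(v\in V).
\end{align}
A galaxy is the case where $b(v)=1$ for each $v\in V$. If $b(v)=n$ for each $v\in V$, then a partition into $b$-galaxies is an $n$-fibre coloring with one label in the sense of \cite{AHHT10}.

Every $b$-galaxy $F$ is a $b$-branching as defined in \cite{KKT18}, that is, it satisfies $d^-_F(v)\le b(v)$ for each $v\in V$ and
\[
|F\cap A[X]|\le \sum_{v\in X}b(v)-1\quad(\emptyset\ne X\subseteq V).
\]
Indeed, if $F\cap A[X]\ne\emptyset$, then $X$ contains the tail $v$ of an arc of $F$, and \eqref{EQb} gives $d^-_F(v)\le b(v)-1$.

\begin{theorem}
\label{THMb}
Let $k\ge3$ be an integer. If $d_D(v)\le k\cdot b(v)$ for each $v\in V$, then $A$ can be partitioned into at most $k$ $b$-galaxies in polynomial time.
\end{theorem}

\begin{proof}
Split each vertex $v$ into $\lceil d_D(v)/k\rceil\le b(v)$ copies, and distribute its incident arcs so that each copy has degree at most $k$. This creates no loops or parallel arcs. By Theorem \ref{THMmain}, the arcs of the new digraph can be partitioned into at most $k$ galaxies. In each of them, a copy of $v$ is the head of at most one arc, and is not both a head and a tail. Hence each galaxy satisfies \eqref{EQb} in $D$.
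\end{proof}

The bound $k\cdot b(v)$ cannot be increased, since $k$ $b$-galaxies contain at most $k\cdot b(v)$ arcs entering $v$.

\section{Concluding remarks}
\label{SECconcl}

In this paper, we have proved that a digraph of maximum degree $\Delta\ge3$ can be partitioned into $\Delta$ galaxies. The central step is Theorem \ref{THMeven}, by which a saturated component that cannot be covered from the inside has at least $\Delta$ arcs joining it to the rest of the digraph.

Theorem \ref{THMeven} is tight, in that two vertices of degree two cannot be allowed. For $m\ge2$, take the vertices $r,x_1,y_1,\ldots,x_m,y_m$, the arcs $(r,x_i)$, $(x_i,y_i)$, and $(y_i,r)$ for $i\in[m]$, and the arcs $(y_i,x_j)$ for $i<j$. This digraph is strong, and only $x_1$ and $y_m$ have degree two. A strong set with at least two vertices contains $r$, and contains both or neither of $x_i$ and $y_i$ for each $i$. Thus there is no even strong set.

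The exclusion of parallel arcs is also essential. If each arc of a directed triangle is replaced by $\mu$ parallel arcs, then the maximum degree is $2\mu$, while $3\mu$ galaxies are necessary.

We finally mention a second conjecture in \cite{AHHT10}, which states that $\dst(D)\le2\Delta^-(D)$ whenever $\Delta^-(D)\ge2$. Theorem \ref{THMmain} proves it for all digraphs with $\Delta(D)\le2\Delta^-(D)$, and in particular for all Eulerian digraphs. We have not settled this conjecture for digraphs with larger outdegrees.

\end{document}
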